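\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\Hh}{\mathcal H^1}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{BV regularity, rectifiability and integer multiplicity for equilibria of the 2D smectic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elastic energy of a planar smectic liquid crystal,
\[
E_\e(u)=\frac12\int \frac1\e\big(1-|\nabla u|\big)^2
+\e\Big(\dv\frac{\nabla u}{|\nabla u|}\Big)^2\,dx ,
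\]
of which the Aviles--Giga functional is a simplification, leads to the eikonal equation $|\nabla u|=1$ as $\e\to0$. Since small jumps of $\nabla u$ have cubic cost, the energy controls only one third of a derivative of $\nabla u$. We prove that critical points gain a full derivative, with no minimality or stability assumption. If the energy is bounded and $|\nabla u_\e|$ stays between two positive constants, then $\nabla u_\e$ is locally bounded in BV, away from those characteristics of the limit which cross the whole domain. In the same region we establish the analogue of the Hutchinson--Tonegawa theorem. The energy concentrates on a 1-rectifiable set, its density is an integer multiple of the cost of a one-dimensional wall, compression and bending contribute equally, and the limit satisfies a balance of forces.
\end{abstract}

\section{Introduction}

The layers of a smectic liquid crystal occupying a bounded open set $\Omega\subset\R^2$ are the level curves of a phase $u\colon\Omega\to\R$. Their elastic energy \cite{SK,NY} penalizes compression and bending:
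\begin{equation}\label{e:E}
E_\e(u)=\int_\Omega\mu_\e(u)\,dx,\qquad
\mu_\e(u)=\frac{(1-|\nabla u|)^2}{2\e}
+\frac\e2\Big(\dv\frac{\nabla u}{|\nabla u|}\Big)^2 .
\end{equation}
Replacing the curvature by $\Delta u$ and the strain by $1-|\nabla u|^2$ gives the model proposed by Aviles and Giga \cite{AG}. In both cases, letting $\e\to0$ leads to the eikonal equation
\[
|\nabla u|=1\quad\text{a.e. in }\Omega ,
\]
and one expects the energy to concentrate on walls across which $\nabla u$ jumps.

A one-dimensional \emph{wall}, with direction $\be\in\mathbb S^1$ and half-angle $\omega\in(0,\frac\pi2)$, is a function $v$ on $\R^2$ such that
\begin{equation}\label{e:wall}
\nabla v=\cos\omega\,\big(\be+\tan\phi\;\be^\perp\big),\qquad
(\sin\phi)'=\pm\Big(1-\frac{\cos\omega}{\cos\phi}\Big),
\end{equation}
where $\phi$ is a function of $x\cdot\be^\perp$ with range $(-\omega,\omega)$. It is a critical point of $E_1$, and its energy per unit length is
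\[
c(\omega)=2(\sin\omega-\omega\cos\omega)\sim\tfrac23\omega^3\quad\text{as }\omega\to0 .
\]

This cubic behavior is the main difficulty of the subject, and it has been studied mostly for the Aviles--Giga functional. Entropies provide lower bounds and compactness \cite{JK,ADM,DKMO}, but finite-entropy solutions of the eikonal equation need not have a gradient in BV \cite{ADM}. Their natural regularity is $B^{1/3}_{3,\infty}$ \cite{GL}. They nevertheless have a rectifiable jump set \cite{DO}. Lamy and Marconi \cite{LM} showed that this set carries the productions of odd entropies if $\nabla u\in B^{1/r}_{r,\infty}$ for some $r<3$, and a recent preprint of Tan, Wang and Wu \cite{TWW} removes both restrictions.

These results describe the limit map of an arbitrary sequence of bounded energy. They leave open two questions about solutions of the Euler--Lagrange equation. Are their limits more regular than the energy predicts? Does the energy itself, as opposed to the entropy productions of the limit, concentrate on walls with the one-dimensional cost? For the Allen--Cahn energy, the second question was answered by Hutchinson and Tonegawa \cite{HT}. For eikonal models there are results on minimizers, such as the viscosity property in \cite{ALR} and one-dimensional symmetry in strips \cite{IM}, but we know of no answer for general critical points. We answer both questions for the energy \eqref{e:E}.

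Fix $\Lambda\geq1$. We call $u$ an \emph{$\e$-equilibrium} in an open set if it is smooth, critical for $E_\e$ under compactly supported variations, and satisfies
\begin{equation}\label{e:spacing}
\Lambda^{-1}\leq|\nabla u|\leq\Lambda .
\end{equation}
The energy density is defined only where $\nabla u\neq0$, and \eqref{e:spacing} says that the layer spacing does not degenerate. Every wall \eqref{e:wall} satisfies it for some $\Lambda$. We consider a sequence $\e\to0$ and $\e$-equilibria $u_\e$ in $\Omega$ such that
\begin{equation}\label{e:seq}
\sup_\e E_\e(u_\e)<\infty,\qquad u_\e\to u\ \text{locally uniformly},\qquad
\mu_\e(u_\e)\,dx\rightharpoonup\mu .
\end{equation}
No boundary condition is imposed.

A \emph{chord} is a connected component of the intersection of $\Omega$ with a line. Let $\Gamma$ be the union of the chords along which $u$ is affine with slope $\pm1$. These are the characteristics that cross $\Omega$ without meeting a wall. The set
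\[
\Omega_0=\Omega\setminus\Gamma
\]
is open. It contains the jump set $J_{\nabla u}$, because at a point of $\Gamma$ the function $u$ is pinched between two smooth cones and is therefore differentiable.

\begin{thm}\label{t:BV}
Let $u_\e$ be $\e$-equilibria satisfying \eqref{e:seq}. For every compact $K\subset\Omega_0$,
\[
\limsup_{\e\to0}\int_K|\nabla^2u_\e|+\frac{\big|1-|\nabla u_\e|\big|}{\e}\,dx<\infty .
\]
In particular $\nabla u\in BV_\loc(\Omega_0;\mathbb S^1)$.
\end{thm}

\begin{thm}\label{t:main}
Under the same assumptions, there are a countably 1-rectifiable set $\Sigma\subset\Omega_0$ with unit tangent $\be$, and Borel functions $\omega\colon\Sigma\to(0,\frac\pi2)$ and $N\colon\Sigma\to\{1,2,\dots\}$, with the following properties in $\Omega_0$.
\begin{enumerate}
\item[(i)] The tangential derivative of $u$ is $\partial_\be u=\cos\omega$ at $\Hh$-a.e. point of $\Sigma$, and
\[
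\mu=N\,c(\omega)\,\Hh\llcorner\Sigma .
\]
\item[(ii)] Up to an $\Hh$-null set, $J_{\nabla u}=\{x\in\Sigma\colon N(x)\text{ is odd}\}$.
\item[(iii)] Each of the two terms of $\mu_\e(u_\e)$ converges to $\mu/2$.
\item[(iv)] There is a signed Radon measure $\varsigma$, with $|\varsigma|(\Sigma)=0$ and negative part in $L^3_\loc$, such that $u$ is differentiable $|\varsigma|$-a.e. and
\begin{align*}
&\dv\big(2N\omega\,\be\,\Hh\llcorner\Sigma+\nabla u\,\varsigma\big)=0,\\
&\dv\big(2N\sin\omega\;\be\otimes\be\,\Hh\llcorner\Sigma+\nabla u\otimes\nabla u\,\varsigma\big)=0 .
\end{align*}
\end{enumerate}
\end{thm}

The equations in (iv) are the formal outer and inner variations of $\int_\Sigma Nc(\omega)\,d\Hh$, and $\varsigma$ is the Lagrange multiplier of the eikonal constraint.

The set $\Gamma$ has to be excluded: the equilibria $u_\e=(1+\sqrt\e)x_1$ have $\Gamma=\Omega$ and $\mu=\frac12dx$. It is empty in the usual situations where walls are forced by dilating the layers. This is the case if $u\in C(\overline\Omega)$ and $|u(x)-u(y)|<|x-y|$ for distinct $x,y\in\partial\Omega$. Likewise, if $\nabla u$ is doubly periodic with mean of length less than $1$, the conclusions hold in the whole plane, as one sees by taking for $\Omega$ a large disc. Simple non-minimizing examples are given by $u=x_1\cos\omega+h(x_2)$. For these, $E_\e$ is a one-dimensional Allen--Cahn energy in the unknown $\partial_2u/|\nabla u|$, whose periodic critical points have arbitrarily many walls.

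We do not treat defects, where $\nabla u_\e$ vanishes, and we do not decide whether $N\geq2$ actually occurs. Nor do we prove these theorems for the Aviles--Giga functional. The obstruction is identified after Proposition~\ref{p:split}.

\medskip

Our starting point is the Bogomol'nyi decomposition of Santangelo and Kamien \cite{SK}. Up to a null Lagrangian, $\mu_\e$ is $2\e$ times the square of either of the quantities
\[
p,\,q=\frac12\Big(\frac{1-|\nabla u|}\e\pm\dv\frac{\nabla u}{|\nabla u|}\Big),
\]
and $\mu_\e=\e(p^2+q^2)$. For an equilibrium, $p$ and $q$ solve Fokker--Planck equations along the layers, with $u$ as time, one backward and one forward. A comparable pair arises in mean field games. Near a point of $\Omega_0$ we find a region which has no inflow boundary for one of the two equations. Kato's inequality then bounds the corresponding unknown in $L^1$. A sign in the coupling, reminiscent of the displacement convexity estimates of \cite{GS}, transfers the bound to the other one. This gives Theorem~\ref{t:BV}.

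As in \cite{LM}, a supercritical bound makes small amplitudes negligible. Together with a maximum principle, it shows that $\mu$ is carried by the jump set of a BV stream function of the stress. To compute the density we must show that $u_\e$ looks like a wall at scale $\e$. We first prove that $p$ and $q$ do not overlap, by an interaction identity of div-curl type (compare \cite{GP}) and an Osgood argument. Where one of them vanishes, the layers move by a curvature flow. A Harnack inequality for that flow gives a sign to the null Lagrangian $\det\nabla^2u$, which must therefore vanish.

\section{Parabolic structure}\label{s:par}

In this section we split the Euler--Lagrange equation and derive estimates at scale $\e$. We write $z^\perp=(-z_2,z_1)$, $z\wedge z'=z^\perp\cdot z'$ and $f_\pm=\max(\pm f,0)$. For an $\e$-equilibrium $u$, set
\begin{align*}
&\rho=|\nabla u|,\qquad n=\nabla u/\rho,\qquad \tau=n^\perp,\qquad\kappa=\dv n,\\
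&\sigma=\frac{1-\rho}{\e},\qquad p=\frac{\sigma+\kappa}2,\qquad q=\frac{\sigma-\kappa}2 .
\end{align*}
Changing $u$ into $-u$ exchanges $p$ and $q$. We use the notation
\[
f_n=n\cdot\nabla f,\qquad f_s=\tau\cdot\nabla f,\qquad \D f=\dv(\rho^{-1}f_s\,\tau).
\]
The operator $\D$ is formally self-adjoint. Locally $n=(\cos\phi,\sin\phi)$, and since $\rho n$ is a gradient,
\begin{equation}\label{e:geom}
\kappa=\phi_s,\qquad\rho_s=\rho\phi_n,\qquad\dv(\rho\tau)=0,\qquad
\det\nabla^2u=\rho\kappa\rho_n-\rho_s^2 .
\end{equation}

\begin{prop}\label{p:split}
For an $\e$-equilibrium, the field $j=\sigma n+\e\rho^{-1}\kappa_s\tau$ is divergence free, and
\begin{equation}\label{e:pq}
\dv(pn)+\e\D p=0,\qquad-\dv(qn)+\e\D q=0 .
\end{equation}
\end{prop}

\begin{proof}
A variation $w$ of $u$ induces the variations $w_n$ of $\rho$, $\rho^{-1}w_s$ of $\phi$, and $\D w$ of $\kappa$. Hence
\begin{equation}\label{e:var}
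\frac d{dt}\Big|_{t=0}\mu_\e(u+tw)=-\sigma w_n+\e\kappa\D w
=-j\cdot\nabla w+\e\dv(\kappa\rho^{-1}w_s\tau),
\end{equation}
so $\dv j=0$. By \eqref{e:geom}, the field $\kappa n+\e\rho^{-1}\sigma_s\tau=-\nabla^\perp\phi$ is also divergence free. We take the sum and the difference.
\end{proof}

For critical points of the Aviles--Giga functional, the analogous quantity $P=\e^{-1}(1-|\nabla u|^2)+\Delta u$ solves $\e\Delta P+2\dv(P\nabla u)=4\det\nabla^2u$. We are not able to control this source term.

For $F\in C^{1,1}_\loc(\R)$, the equations \eqref{e:pq} and the chain rule give
\begin{equation}\label{e:chain}
\begin{aligned}
\dv(F(p)n)+\e\D F(p)&=\kappa\big(F(p)-pF'(p)\big)+\e\rho^{-1}F''(p)\,p_s^2,\\
-\dv(F(q)n)+\e\D F(q)&=-\kappa\big(F(q)-qF'(q)\big)+\e\rho^{-1}F''(q)\,q_s^2 .
\end{aligned}
\end{equation}
By approximation with smooth convex functions we obtain Kato's inequality,
\begin{equation}\label{e:kato}
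\dv(fn)+\e\D f\geq0\quad\text{in distributions, for }f=|p|\text{ and }f=p_- .
\end{equation}

\begin{lem}\label{l:reg}
Let $u$ be an $\e$-equilibrium in $B_{4\e}(x)$, and let $A(x)$ be the average of $|p|+|q|$ on $B_\e(x)$. Then $A(x)\leq C/\e$, and for all $k\geq0$,
\[
\e^k\big(|\nabla^kp|+|\nabla^kq|+|\nabla^{k+2}u|\big)(x)\leq C_kA(x),
\]
with constants depending only on $\Lambda$ and $k$.
\end{lem}

\begin{proof}
By scaling we take $\e=1$ and $x=0$, so that $|\sigma|\leq\Lambda$.

We first bound the curvature. Let $W=(p+\Lambda)_-$. Where $W>0$ we have $p\leq-W$ and $\kappa=2p-\sigma\leq-W$. Thus \eqref{e:chain} gives, for $k\geq2$,
\[
\dv(W^kn)+\D(W^k)\geq W^{k+1}+2\rho^{-1}|(W^{k/2})_s|^2 .
\]
We multiply by $\eta^2$, with $0\leq\eta\in C_c^\infty(B_4)$, and integrate on $\{u>t\}$. For $f=\eta W^{k/2}$ we get
\begin{equation}\label{e:cacc}
\sup_t\int_{\{u=t\}}f^2\,d\Hh+\int f_s^2+\int\eta^2W^{k+1}
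\leq C\int\big(\eta|\nabla\eta|+|\nabla\eta|^2\big)W^k,
\end{equation}
with $C$ independent of $k$. Taking $k=2$ and for $\eta$ the cube of a cut-off function, H\"older's inequality gives $\int_{B_3}W^3\leq C$. Since $u$ has no critical point, no layer is a closed curve in $B_4$. Hence $\int f^6\leq(\int f^2)^2\int f_s^2$ on each layer. By the coarea formula, $\int f^6\,dx$ is at most a constant times the cube of the right-hand side of \eqref{e:cacc}. Moser's iteration $k\mapsto3k$ now yields $W\leq C$ in $B_2$. The same argument bounds $q$ from below. As $p+q=\sigma$ is bounded, $|p|+|q|\leq C$ in $B_2$.

The layers thus have bounded curvature. Their tangent lines at two points of $B_1$ at distance $d$ make an angle at most $C\sqrt d$, since otherwise they would cross transversally. After a rotation, $n$ is therefore within $\pi/4$ of $e_2$ in a disc of radius depending only on $\Lambda$. There we use the coordinates $(\xi,t)=(x_1,u)$, which cover a square of uniform size, and write $x_2=h(\xi,t)$ and $g=(1+h_\xi^2)^{1/2}$. Then
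\begin{equation}\label{e:h}
h_t=g/\rho,\qquad h_{\xi\xi}=-(p-q)g^3,\qquad\rho=1-p-q,
\end{equation}
and the first equation in \eqref{e:pq} becomes
\begin{equation}\label{e:chart}
(gp)_t-(\rho^{-1}h_\xi\,p)_\xi+(\rho^{-2}g^{-1}p_\xi)_\xi=0 .
\end{equation}
The equation for $q$ has the opposite sign in the last term. These are uniformly parabolic equations in divergence form for $gp$ and $gq$, and by \eqref{e:h} their coefficients are smooth functions of $(h_\xi,p,q)$. The function $h_\xi$ is H\"older continuous, and so are $p$ and $q$ by the De Giorgi--Nash theorem \cite{Lie}.

If $h_\xi,p,q$ are bounded in the parabolic H\"older space of order $k+\gamma$, then Schauder estimates \cite{Lie} and \eqref{e:h} bound them in the space of order $k+1+\gamma$, on a smaller square. So all derivatives are bounded near the origin. Interior estimates for the linear equations, whose coefficients are now uniformly smooth, give $|\nabla^kp|(0)+|\nabla^kq|(0)\leq C_kA(0)$. Finally, the entries of $\nabla^2u$ in the frame $(n,\tau)$ are $\rho_n$, $\rho_s$ and $\rho\kappa$, which gives the bound on $\nabla^{k+2}u$.
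\end{proof}

\section{BV regularity}\label{s:BV}

In this section $u_\e$ satisfies \eqref{e:seq}. The quantities $\rho,n,p,q,A,\dots$ refer to $u_\e$, and constants are independent of $\e$. The energy bound implies $|\nabla u|\leq1$ a.e. We deduce Theorem~\ref{t:BV} from a weighted estimate.

\begin{prop}\label{p:L1}
Let $U\Subset\Omega$ be open, $\delta>0$, and let $\zeta\in C^\infty(\R^2)$ satisfy $|\nabla\zeta|\leq1-\delta$ and $u+\zeta<0$ on $\partial U$. On every compact subset of $U\cap\{u+\zeta>0\}$,
\[
\|p\|_{L^1}+\|q\|_{L^1}+\|p_--q_-\|_{L^3}\leq C,\qquad\|p_-\|_{L^1}\leq C\sqrt\e .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:BV}]
Let $x_0\in\Omega_0$. Call a segment issued from $x_0$ ascending, respectively descending, if $u$ has slope $1$, respectively $-1$, along it. As $u$ is locally 1-Lipschitz, an ascending and a descending segment have opposite directions. They cannot both reach $\partial\Omega$, since $x_0\notin\Gamma$. Changing $u_\e$ into $-u_\e$ if necessary, we assume that no ascending segment reaches $\partial\Omega$.

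The union $K_0$ of $\{x_0\}$ and all ascending segments is then a compact subset of $\Omega$, star-shaped about $x_0$. For small $r$, the set $U=K_0+B_r\Subset\Omega$ is also star-shaped. Hence $u(x)-u(x_0)\leq|x-x_0|$ on $\overline U$, with equality only on $K_0$. For small $\delta>0$ it follows that
\[
\zeta(x)=2\delta-u(x_0)-(1-\delta)\sqrt{|x-x_0|^2+\delta^2}
\]
satisfies $u+\zeta<0$ on $\partial U$, while $(u+\zeta)(x_0)>0$. By Proposition~\ref{p:L1}, $p$ and $q$ are bounded in $L^1$ near $x_0$. So are $\sigma=p+q$ and, by Lemma~\ref{l:reg}, $\nabla^2u_\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:L1}]
For small $\e$, the function $\psi=(u_\e+\zeta)_+\mathbf 1_U$ has compact support in $U$ and is uniformly Lipschitz. Let $g=\psi^3$. Then $g_s=3\psi^2\zeta_s$ and $g_n=3\psi^2(1-\e\sigma+\zeta_n)$, so
\[
g_n\pm\e\D g=3\psi^2(1+\zeta_n)+R^\pm,\qquad
|R^\pm|\leq C\e\big(1+|\sigma|+|\nabla^2u_\e|\big)\mathbf 1_U .
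\]
By Lemma~\ref{l:reg} and the energy bound, $\e\int_UA^2\leq C$. Therefore $\int(|p|+|q|)|R^\pm|\leq C$. We test \eqref{e:kato} for $|p|$, and the equation for $q$, with $g$. Since $1+\zeta_n\geq\delta$, this gives
\begin{equation}\label{e:first}
\int\psi^2|p|\leq C,\qquad\Big|\int\psi^2(1+\zeta_n)\,q\Big|\leq C .
\end{equation}

It remains to control the negative parts $X=p_-$ and $Y=q_-$. We add the two identities \eqref{e:chain} for $F(r)=r_-^2$. Using $\kappa=p-q$, we find
\begin{align*}
&\dv\big((X^2-Y^2)n\big)+\e\D(X^2+Y^2)\\
&\qquad=(X-Y)^2(X+Y)+X^2q_++Y^2p_++2\e\rho^{-1}(X_s^2+Y_s^2).
\end{align*}
Every term on the right is nonnegative. Testing with $\psi^4$ and using Young's inequality, we obtain
\begin{align*}
I&:=\int\psi^4\Big((X-Y)^2(X+Y)+X^2q_++\e X_s^2\Big)\\
&\leq C\int\psi^2(X+Y)+C\e\int_U(X^2+Y^2).
\end{align*}
The last term is bounded by the energy. By \eqref{e:first} and H\"older's inequality,
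\[
\int\psi^2(X+Y)\leq2\int\psi^2X+\int\psi^2|X-Y|\leq C+CI^{1/3}.
\]
Hence $I\leq C$. This bounds $\int\psi^4|X-Y|^3$ and $\int\psi^2Y$. Since $|q|=q+2Y$, the second estimate in \eqref{e:first} then bounds $\int\psi^2|q|$.

Finally we test \eqref{e:kato} for $X$ with $g$. As $\sigma\leq q_+$ on $\{X>0\}$,
\[
\delta\int\psi^2X\leq\e\int\psi^2Xq_++C\e\int\psi^2|X_s|
\leq\e I^{1/2}\Big(\int_Uq_+\Big)^{1/2}+C(\e I)^{1/2}.
\]
This is at most $C\sqrt\e$, because $\int_U|q|\leq C\e^{-1/2}$ by the energy bound.
\end{proof}

\section{Rectifiability}\label{s:rect}

In this section we prove that $\mu$ is rectifiable, and reduce Theorem~\ref{t:main} to the case of a straight line. The statement is local, so we work in a disc $B\Subset\Omega_0$, and we pass to subsequences freely.

By \eqref{e:pq} there are functions $\alpha,\beta$ on a slightly larger disc such that
\[
\nabla\alpha=p\,\tau-\e\rho^{-1}p_s\,n,\qquad\nabla\beta=q\,\tau+\e\rho^{-1}q_s\,n .
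\]
Lemma~\ref{l:reg} gives $|\nabla\alpha|+|\nabla\beta|\leq CA$. Setting $\Theta_\e=\alpha+\beta$, we have
\begin{equation}\label{e:Theta}
\nabla(\alpha-\beta)=\nabla\phi,\qquad\nabla\Theta_\e=j^\perp,\qquad
\nabla^\perp u_\e\cdot\nabla\Theta_\e=\rho\sigma .
\end{equation}
The operator $Lf=f_n+\e\rho^{-1}(f_s)_s$ satisfies $L\alpha=0$ and $Lu_\e=\rho>0$. So $\pm\alpha+\delta u_\e$ has no interior maximum for $\delta>0$, and $\alpha$ obeys the maximum and minimum principles. The same holds for $\beta$ by symmetry. Integrating over concentric circles, we get for $r<r'$
\begin{equation}\label{e:osc}
\osc_{B_r(x)}\alpha+\osc_{B_r(x)}\beta\leq\frac C{r'-r}\int_{B_{r'}(x)}A .
\end{equation}
Moreover $|\nabla^2\alpha|\leq C\e^{-2}$, so by interpolation
\begin{equation}\label{e:interp}
\e|p(x)|\leq C\big(\osc_{B_\e(x)}\alpha\big)^{1/2},
\end{equation}
and likewise for $q$ and $\beta$.

After adding constants, $\Theta_\e$ is bounded in $W^{1,1}\cap L^\infty(B)$. It converges in $L^1$ to some $\Theta\in BV(B)$, whose jump set $J_\Theta$ is countably 1-rectifiable. We also use the stress tensor
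\[
T=\sigma\,n\otimes n+\frac\e2(3\kappa^2-\sigma^2)(n\otimes n-\tau\otimes\tau).
\]
Let $\lambda,\bar\sigma,\bar\jmath,\bar T$ be the weak limits, as measures, of $|p|+|q|,\sigma,j,T$. By Lemma~\ref{l:reg}, these measures, as well as $\mu$, $D\nabla u$ and $D\Theta$, are bounded by $C\lambda$. We have $D\Theta=\bar\jmath^{\,\perp}$ and $\dv\bar\jmath=0$, and Lemma~\ref{l:stress} below gives $\dv\bar T=0$. By Proposition~\ref{p:L1}, the weak limit of $p_-+q_-$ is a function $f\in L^3(B)$. Thus $\lambda=\bar\sigma+2f\,dx$.

\begin{prop}\label{p:conc}
We have $\lambda\leq C(|D\Theta|+f\,dx)$. On $B\setminus J_\Theta$, the function $u$ is differentiable $\lambda$-a.e., and
\[
\mu=0,\qquad\bar\jmath=\nabla u\,\bar\sigma,\qquad\bar T=\nabla u\otimes\nabla u\,\bar\sigma .
\]
\end{prop}

\begin{proof}
By \eqref{e:Theta}, $\rho\sigma=\dv(\Theta_\e\nabla^\perp u_\e)$ converges to $\dv(\Theta\nabla^\perp u)$. Mollifying $\Theta$ shows that this is a measure bounded by $|D\Theta|$. Since $|p|+|q|\leq\Lambda\rho\sigma+C(p_-+q_-)$, the first claim follows.

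The set $S=\{x\colon\limsup_{r\to0}\lambda(B_r(x))/r>0\}$ is $\sigma$-finite for $\Hh$. The diffuse part of $D\Theta$ vanishes on such sets \cite[Proposition~3.92]{AFP}, so $\lambda(S\setminus J_\Theta)=0$. If $x\notin S$, then \eqref{e:Theta}--\eqref{e:interp} give
\[
\lim_{r\to0}\limsup_{\e\to0}\Big(\osc_{B_r(x)}n+\sup_{B_r(x)}\e(|p|+|q|)\Big)=0 .
\]
In particular $\nabla u$ has an essential limit at $x$, so $u$ is differentiable there. Recall that $\mu_\e=\e(p^2+q^2)$. Differentiating with respect to $\lambda$, we obtain the formulas for $\mu$ and $\bar T$, and we see that the limit of $\sigma n$ equals $\nabla u\,\bar\sigma$ outside $S$. The remaining term in $j$ is
\[
\e\rho^{-1}\kappa_s\tau=\e\dv(\rho^{-1}\kappa\,\tau\otimes\tau)+O(\e A^2).
\]
Its limit is bounded by $C\mu$, hence vanishes outside $J_\Theta$.
\end{proof}

The densities on $J_\Theta$ are determined by the next statement, which is proved in Sections~\ref{s:prof} and~\ref{s:int}.

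\begin{prop}\label{p:flat}
Let $u_\e$ be $\e$-equilibria in $B_4$, with $\e\to0$, and let $\ell=\{x_2=0\}$. Assume that, for some constants $\lambda_0>0$, $\theta_1,\theta_2,T_0,n^\pm,\Theta^\pm$,
\begin{align*}
&p_-+q_-\to0\quad\text{in }L^1(B_4),\\
&\big(|p|+|q|,\ \tfrac\e2\sigma^2,\ \tfrac\e2\kappa^2,\ T\big)\,dx
\rightharpoonup(\lambda_0,\theta_1,\theta_2,T_0)\,\Hh\llcorner\ell,\\
&(\nabla u_\e,\Theta_\e)\to(n^\pm,\Theta^\pm)\quad\text{in }L^1(B_4\cap\{\pm x_2>0\}),
\end{align*}
where $n_1^+=n_1^-=\cos\omega$ and $\omega\in[0,\frac\pi2]$. Let $[\Theta]=\Theta^+-\Theta^-$.

If $\omega=0$, then $\theta_1=\theta_2=0$, $[\Theta]=\lambda_0$ and $T_0=\lambda_0\,e_1\otimes e_1$.

If $\omega>0$, then $\omega<\frac\pi2$, and there is an integer $N\geq1$ such that
\[
\theta_1=\theta_2=\tfrac12Nc(\omega),\qquad[\Theta]=2N\omega,\qquad T_0=2N\sin\omega\;e_1\otimes e_1 .
\]
In this case $n^+\neq n^-$ if and only if $N$ is odd.
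\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:conc}, the measures $\lambda$ and $|D\Theta|$ are comparable on $J_\Theta$. At $\Hh$-a.e. $x_0\in J_\Theta$, standard properties of rectifiable measures and BV functions \cite{AFP} therefore give the following. The one-dimensional blow-ups of $\lambda$, of $\bar T$, and of the limits of $\frac\e2\sigma^2$ and $\frac\e2\kappa^2$ are constant multiples of $\Hh$ on the tangent line, with a positive multiple for $\lambda$. The blow-up of $f\,dx$ is zero. The maps $\Theta$ and $\nabla u$ have one-sided limits, and those of $\nabla u$ have the same tangential component. We orient the unit tangent $\be$ so that this component is $\cos\omega\geq0$, and rotate so that $\be=e_1$.

The function $r^{-1}u_\e(x_0+r\,\cdot)$ is an $(\e/r)$-equilibrium. A diagonal sequence, with $r\to0$ slowly, satisfies the assumptions of Proposition~\ref{p:flat}. That proposition gives the densities at $x_0$ of the two energies, of $\bar T$, and of $\bar\jmath$, the last one being $[\Theta]\be$. The density of $\bar\sigma$ is $\lambda_0$.

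Set $\Sigma=\{x\in J_\Theta\colon\omega(x)>0\}$ and $\varsigma=\bar\sigma\llcorner(B\setminus\Sigma)$. Together with Proposition~\ref{p:conc}, these densities give (i) and (iii), and the equations in (iv) are $\dv\bar\jmath=0$ and $\dv\bar T=0$. Since $|D\nabla u|\leq C\lambda$, we have $\Hh(B\cap J_{\nabla u}\setminus J_\Theta)=0$, and (ii) follows. These objects are determined by $\mu$, $u$ and $\bar\sigma$, so they agree on overlapping discs.
\end{proof}

\begin{lem}\label{l:stress}
Every $\e$-equilibrium satisfies $\partial_kT_{ik}=-\e\,\partial_k\partial_l(\kappa\,n_i\tau_k\tau_l)$, with summation over repeated indices.
\end{lem}

\begin{proof}
Taking $w=\partial_iu$ in \eqref{e:var} shows that the rows of
\[
\mu_\e\,\mathrm{Id}+\nabla u\otimes j-\e\kappa\,\nabla\phi\otimes\tau
\]
are divergence free. We substitute $\nabla u\otimes j=\rho\sigma\,n\otimes n+\e\kappa_s\,n\otimes\tau$, $\nabla\phi=\phi_nn+\kappa\tau$ and
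\[
\kappa_s\,n\otimes\tau=\partial_l(\kappa\tau_l\,n\otimes\tau)
+\kappa^2(n\otimes n-\tau\otimes\tau)+\kappa\phi_n\,n\otimes\tau .
\]
The terms in $\phi_n$ cancel, and the tensor equals $T+\e\partial_l(\kappa\tau_l\,n\otimes\tau)$.
\end{proof}

\section{Blow-up profiles}\label{s:prof}

In this section we show that, under the assumptions of Proposition~\ref{p:flat}, $u_\e$ is one-dimensional at scale $\e$ outside a negligible set.

We equip $C^\infty(\R^2)$ with a metric for the locally uniform convergence of all derivatives. Let $\E$ be the set of 1-equilibria $v$ in $\R^2$ with $v(0)=0$. It is compact by Lemma~\ref{l:reg}, and invariant under the translations $v^h=v(h+\cdot)-v(h)$. The same is true of its subsets
\begin{align*}
&\E_1=\{v\in\E\colon p\geq0,\ q\geq0\},\qquad\E_2=\{v\in\E_1\colon pq\equiv0\},\\
&\E_3=\{v\in\E_2\colon\det\nabla^2v\equiv0\}.
\end{align*}
For $x\in B_3$ let
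\[
u_{\e,x}=\e^{-1}\big(u_\e(x+\e\,\cdot)-u_\e(x)\big).
\]
To define these functions on all of $\R^2$, we first multiply $u_\e-u_\e(0)$ by a fixed cut-off function in $C_c^\infty(B_4)$, equal to $1$ on $B_3$. They then form a precompact family. Their limit points as $\e\to0$, with $x$ in a compact subset of $B_3$, belong to $\E$.

We call a closed set $\mathcal C\subset\E$ \emph{typical} if, for every neighborhood $\mathcal U$ of $\mathcal C$ and every compact $K\subset B_3$,
\[
\big|\{x\in K\colon u_{\e,x}\notin\mathcal U\}\big|=o(\e).
\]
By compactness, the intersection of two typical sets is typical.

\begin{prop}\label{p:prof}
The set $\E_3$ is typical. Its elements are walls \eqref{e:wall} or linear functions of unit slope.
\end{prop}

The proof uses two properties of entire solutions, Lemmas~\ref{l:log} and~\ref{l:det} below, and two elementary remarks. Let $G(v)$ be a continuous function of finitely many derivatives of $v$ at the origin, and put $G_\e(x)=G(u_{\e,x})$.
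\begin{enumerate}
\item[(a)] If $\e^{-1}G_\e\to0$ in $L^1_\loc(B_3)$, then $\{v\in\E\colon G(v^h)=0\ \forall h\}$ is typical. Indeed, the part of $\E$ outside an open neighborhood of this set is covered by finitely many open sets $\{|G(v^h)|>\delta\}$, and Chebyshev's inequality applies to each.
\item[(b)] If $G\leq0$ on a typical set and $G_\e\leq C(\e A)^2$, then $\e^{-1}(G_\e)_+\to0$ in $L^1_\loc(B_3)$. Indeed, $\e^{-1}(G_\e)_+\leq C(G_\e)_+^{1/2}A$, where $A$ is bounded in $L^1_\loc$. The bounded factor $(G_\e)_+^{1/2}$ is arbitrarily small outside a set of area $o(\e)$, on which we use $A\leq C/\e$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p:prof}]
Remark (a), with $G=p_-+q_-$, shows that $\E_1$ is typical. Fix $0\leq\eta\in C_c^\infty(B_3)$. By \eqref{e:osc}, $\Theta_\e$ is bounded on the support of $\eta$.

\medskip\noindent
\emph{Step 1: $\E_2$ is typical.} Let $\Pi=\e^2pq/\rho^2$. It is bounded, and tends to $0$ in $L^1_\loc$. The definition of $\alpha$ and $\beta$ gives the interaction identity
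\[
\e\,\nabla\alpha\wedge\nabla\Theta_\e=-\rho^{-1}(\rho^2\Pi)_s .
\]
We multiply it by $\eta\,g(\Theta_\e)$, where $g\in C_c^1(\R)$, and integrate. If $\tilde g$ is a primitive of $g$, the left-hand side gives $-\e\int\tilde g(\Theta_\e)\nabla\alpha\wedge\nabla\eta=O(\e)$. On the right we integrate by parts, using $\dv(\rho\tau)=0$ and $(\Theta_\e)_s=\sigma$. The term containing $\eta_s$ tends to zero, and we find
\begin{equation}\label{e:inter}
\int\eta\,g'(\Theta_\e)\,\Pi\rho\sigma-2\int\eta\,g(\Theta_\e)\,\Pi\rho_s\to0 .
\end{equation}
Let $\nu_0,\nu_1,\nu_2$ be weak limits of the images under $\Theta_\e$ of the measures
\[
\eta\,\rho\sigma\,dx,\qquad\eta\,\Pi\rho\sigma\,dx,\qquad2\eta\,\Pi\rho_s\,dx .
\]
They are compactly supported measures on $\R$, and \eqref{e:inter} says that $\nu_1'=-\nu_2$. By \eqref{e:Theta},
\[
\Big|\int\eta\,g(\Theta_\e)\rho\sigma\Big|
=\Big|\int\tilde g(\Theta_\e)\,\nabla^\perp u_\e\cdot\nabla\eta\Big|\leq C\|g\|_{L^1},
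\]
so $\nu_0$ has a bounded density. We have $\sigma_-\to0$ in $L^1$, and $(\Pi\rho\sigma)_-\to0$ in $L^1_\loc$ by (b). Hence $0\leq\nu_1\leq C\nu_0$, and $\nu_1$ has a bounded density $\Phi\geq0$.

On $\E_1$, where $\e=1$, we have $0\leq\Pi\leq C\sigma^2$, and $|\rho_s|\leq C\sigma(1+|\log\sigma|)$ by Lemma~\ref{l:log}. Distinguishing the cases $\sigma\geq2^{-k}$ and $\sigma<2^{-k}$, we see that
\[
G:=|\Pi\rho_s|-Ck\,\Pi\rho\sigma-C2^{-k}\rho\sigma_+\leq0\quad\text{on }\E_1
\]
for every integer $k\geq1$, with $C$ independent of $k$. Remark (b) yields $|\nu_2|\leq C(k\nu_1+2^{-k}\nu_0)$. Therefore $\Phi$ is Lipschitz, and
\[
|\Phi'|\leq C(k\Phi+2^{-k})\quad\text{a.e., for all }k\geq1 .
\]
If $\Phi(r_0)=0$, Gr\"onwall's lemma gives $\Phi(r)\leq2^{-k}\exp(Ck|r-r_0|)$. Letting $k\to\infty$, we see that $\Phi$ vanishes on an interval of fixed length around $r_0$. Since $\Phi$ has compact support, $\Phi\equiv0$. Thus $\Pi\rho\sigma\to0$ in $L^1_\loc(B_3)$, and $\E_2$ is typical by (a).

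\medskip\noindent
\emph{Step 2: $\E_3$ is typical.} Integrating by parts,
\[
\Big|\e\int\eta\det\nabla^2u_\e\Big|\leq C\e\int|\nabla\eta|\,|\nabla^2u_\e|\to0 .
\]
By Lemma~\ref{l:det} and (b), the negative part of $\e\det\nabla^2u_\e$ tends to $0$ in $L^1_\loc$. Hence so does its absolute value, and (a) applies.

\medskip\noindent
\emph{Step 3: description of $\E_3$.} A smooth function on $\R^2$ whose Hessian determinant vanishes identically has a cylinder as its graph \cite{HN}. So $v\in\E_3$ has the form $b\,x\cdot\be+h(x\cdot\be^\perp)$ with $b\geq0$. Moreover $|\kappa|=1-\rho$, since $v\in\E_2$. If $b=0$, then $n$ is constant and $\rho=1$. If $b>0$, the angle $\phi\in(-\frac\pi2,\frac\pi2)$ from $\be$ to $n$ satisfies
\[
|(\sin\phi)'|=1-b/\cos\phi .
\]
If the right-hand side vanishes at one point, it vanishes everywhere by Gr\"onwall's lemma, and $v$ is linear with unit slope. Otherwise $b=\cos\omega<1$ and $\phi$ is strictly monotone with limits $\pm\omega$, so $v$ is a wall.
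\end{proof}

The first lemma is a version of the gradient estimate of Souplet and Zhang \cite{SZ}.

\begin{lem}\label{l:log}
For $v\in\E_1$, each of the functions $f=p,\,q,\,\sigma$ satisfies $|f_s|\leq Cf(1+|\log f|)$, with $C=C(\Lambda)$.
\end{lem}

\begin{proof}
We have $p,q\geq0$ and $p+q=\sigma<1$. Since $r(1+|\log r|)$ is increasing on $[0,1]$, it suffices by symmetry to treat $p$. After reversing $t$, equation \eqref{e:chart} reads
\[
f_t=a_2f_{\xi\xi}+a_1f_\xi+a_0f
\]
on a square of uniform size, with $a_2\geq1/C$ and coefficients bounded in $C^1$. We may assume $0<f\leq1$. Indeed, we can replace $p$ by $(p+\delta\psi)/2$, where $\psi$ is a bounded positive solution, and let $\delta\to0$ at the end.

Let $z=1-\log f\geq1$ and $y=\log z$. Then
\[
y_t=a_2y_{\xi\xi}+a_2(1-z)y_\xi^2+a_1y_\xi-a_0/z ,
\]
so that $w=y_\xi$ satisfies
\[
w_t=a_2w_{\xi\xi}-a_2zw^3+O\big(z(1+|w|)|w_\xi|+z(1+w^2)\big).
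\]
Let $0\leq\chi\leq1$ be a cut-off function in the square, equal to $1$ at its center. Consider a maximum point of $\chi|w|$ at which $|w|\geq1$. There $|w_t|+|w_\xi|\leq C|w|/\chi$ and $ww_{\xi\xi}\leq Cw^2/\chi^2$. The equation gives $zw^4\leq Cw^2/\chi^2+Cz|w|^3/\chi$, hence $\chi|w|\leq C$. At the center of the square this is the claimed estimate.
\end{proof}

The second lemma is a differential Harnack inequality. We compute in the Gauss map parametrization, as Andrews does in \cite{And}.

\begin{lem}\label{l:det}
Every $v\in\E_2$ satisfies $\det\nabla^2v\geq0$.
\end{lem}

\begin{proof}
Where $p=q=0$, both functions are minimal, so $\nabla\rho=0$ and the determinant vanishes. By symmetry it remains to consider the open set $\{p>0\}$. There $q=0$ and $\kappa=p=1-\rho$, so $\phi$ and $t=v$ are local coordinates. Let $V=1/\rho>1$. The position satisfies $\partial_\phi x=\kappa^{-1}\tau$ and $\partial_tx=Vn+b\tau$ for some function $b$. Equality of mixed derivatives gives $b=V_\phi$ and $(\kappa^{-1})_t=V_{\phi\phi}+V$. As $\kappa^{-1}=V/(V-1)$, the function $Z=-V_t/V$ satisfies
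\[
\frac Z{(V-1)^2}=\frac{V_{\phi\phi}}V+1 .
\]
Differentiating with respect to $t$, we get
\begin{equation}\label{e:Z}
\frac{Z_t}{(V-1)^2}+Z_{\phi\phi}+\frac{2V_\phi}VZ_\phi+\frac{2V}{(V-1)^3}Z^2=0 .
\end{equation}
On the other hand, by \eqref{e:geom},
\[
\det\nabla^2v=\rho\,\nabla\rho\wedge\nabla\phi=\rho^3p\,Z,
\qquad\text{hence}\qquad|Z|\leq C\big(|\nabla p|+p_s^2/p\big).
\]
Since $p\geq0$ has bounded second derivatives, $|\nabla p|\leq C\sqrt p$. With Lemma~\ref{l:log}, this shows that $Z$ is bounded, and that $Z\to0$ as $p\to0$, uniformly on $\E_2$.

Suppose that the infimum of $Z$, over all $v\in\E_2$ and all points of $\{p>0\}$, is negative. Along a minimizing sequence $p$ stays away from zero. By translation invariance and compactness of $\E_2$, the infimum is attained. At a minimum point, \eqref{e:Z} gives $Z^2\leq0$, a contradiction.
\end{proof}

\section{Integer multiplicity}\label{s:int}

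In this section we show that the walls found in Proposition~\ref{p:prof} all have the same direction and angle, and we count them. We record them by a measure on profiles, in the manner of Alberti and M\"uller \cite{AM}.

We need some integrals across a wall \eqref{e:wall}. There $\sigma=|\kappa|$ and $\rho=\cos\omega/\cos\phi$, and $\sigma\,dy=\cos\phi\,|d\phi|$ for $y=x\cdot\be^\perp$. Hence
\begin{equation}\label{e:ints}
\begin{aligned}
&\int\sigma\,dy=2\sin\omega,&&\int\rho\sigma\,dy=2\omega\cos\omega,\\
&\int\sigma^2\,dy=c(\omega),&&\int T\,dy=2\sin\omega\;\be\otimes\be .
\end{aligned}
\end{equation}
For the last formula, note that the trace of $T$ is $\sigma$, that its off-diagonal entry in the frame $(\be,\be^\perp)$ is odd in $\phi$, and that
\[
\int T\be^\perp\cdot\be^\perp\,dy
=\int_{-\omega}^\omega\big((3\sin^2\phi-1)\cos\phi+\cos\omega\cos2\phi\big)\,d\phi=0 .
\]

\begin{proof}[Proof of Proposition~\ref{p:flat}]
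Fix $0\leq\eta\in C_c^\infty(B_3)$, positive on $\overline B_2$, with $\int_\ell\eta\,d\Hh=1$. Along a subsequence, the image of $\eta(|p|+|q|)\,dx$ under $x\mapsto u_{\e,x}$ converges to a measure $M$ of mass $\lambda_0$. By Proposition~\ref{p:prof}, $M$ is carried by $\mathcal A\cup\W$, where $\mathcal A$ is the set of linear functions of unit slope and $\W\subset\E$ is the set of walls.

Let $a(v)$ be the value of $|p|+|q|$ at the origin. It is positive on $\W$. If $F$ is continuous and vanishes where $a$ is small, then
\[
\e^{-1}\int\eta(x)F(u_{\e,x})\,dx\to\int_\W\frac Fa\,dM .
\]
Since $(u_{\e,x})^h=u_{\e,x+\e h}$, the measure $a^{-1}M\llcorner\W$ is invariant under translations. A wall is determined by its type, consisting of its sign, direction $\be$ and half-angle $\omega'$, and by the signed distance $y$ of the origin from its central line. Translations shift $y$. Thus
\begin{equation}\label{e:dis}
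M\llcorner\W=\sigma(y)\,dy\;d\mathcal N
\end{equation}
for a nonnegative measure $\mathcal N$ on the set of types.

\medskip\noindent
\emph{Step 1: direction.} Up to an error $O(p_-+q_-)$, the tensor $T$ is the product of $|p|+|q|$ with a continuous function of $u_{\e,x}$. By \eqref{e:ints} and \eqref{e:dis},
\begin{equation}\label{e:T0}
T_0=\int_{\mathcal A}\nabla v\otimes\nabla v\,dM+\int2\sin\omega'\;\be\otimes\be\,d\mathcal N .
\end{equation}
By Lemma~\ref{l:stress}, $T_0\Hh\llcorner\ell$ is divergence free, so $T_0e_2=0$. All matrices in \eqref{e:T0} are nonnegative. Therefore $\nabla v=\pm e_1$ for $M$-a.e. $v\in\mathcal A$, and $\be=\pm e_1$ for $M$-a.e. wall. In both cases $\partial_1v$ is constant.

\medskip\noindent
\emph{Step 2: angle.} For $\delta\in(0,1)$ let $w=\min(\rho,1-\delta)\,n_1$. We claim that
\begin{equation}\label{e:w}
\lim_{\delta\to0}\limsup_{\e\to0}\int\eta\,|\nabla w|=0 .
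\end{equation}
On $\{\rho<1-\delta\}$ we have $w=\partial_1u_\e$ and $\e(|p|+|q|)\geq\delta$. In the limit, this set contributes at most $\delta^{-1}\int|\nabla\partial_1v(0)|\,dM=0$. Almost everywhere on its complement, $|\nabla w|\leq|n_2||\nabla\phi|\leq C|n_2|A$. By Fubini's theorem, the complement contributes in the limit at most $C\int F_\delta\,dM$, where
\[
F_\delta(v)=\max_{\overline B_1}\big(|n_2|\,\mathbf 1_{\{\rho\geq1-\delta\}}\big)
\]
is upper semicontinuous. By Step 1, $F_\delta=0$ at $M$-a.e. point of $\mathcal A$. On walls $\rho<1$, so $F_\delta\to0$ pointwise on $\W$. This proves \eqref{e:w}.

By \eqref{e:Theta} and an integration by parts,
\[
\int\eta\,(w-\cos\omega)^2\rho\sigma
\leq C\int\eta\,|\nabla w|+C\int|\nabla\eta|\,(w-\cos\omega)^2 ,
\]
with $C$ independent of $\delta$. As $\e\to0$ we have $w\to(1-\delta)\cos\omega$ in $L^2$. Letting then $\delta\to0$, we obtain $\partial_1v=\cos\omega$ for $M$-a.e. $v$. Passing to the limit in $\int\eta\rho\sigma=-\int\Theta_\e\nabla^\perp u_\e\cdot\nabla\eta$, we also get
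\begin{equation}\label{e:jump}
[\Theta]\cos\omega=\int|\nabla v(0)|\,dM .
\end{equation}

If $\omega=0$, then $M$ is carried by the single function $v=x_1$, and the conclusions follow from \eqref{e:T0} and \eqref{e:jump}. If $\omega>0$, then $M$ is carried by walls with direction $e_1$ and half-angle $\omega$. In particular $\omega<\frac\pi2$. Let $N>0$ be the total mass of $\mathcal N$. The formulas for $\theta_1$, $\theta_2$, $T_0$ and $[\Theta]$ follow from \eqref{e:ints}--\eqref{e:T0} and \eqref{e:jump}.

\medskip\noindent
\emph{Step 3: $N$ is an integer.} Let $\W_L$ be the compact set of walls with direction $e_1$, half-angle $\omega$ and $|y|\leq L$. Fix $L>1$ and put $\gamma_L=M(\W\setminus\W_{L-1})$, which tends to $0$ as $L\to\infty$. The constants $C$ below do not depend on $L$.

If $u_{\e,x'}$ is close to $\W_{L-1}$ for some $x'\in B_\e(x)$, then $u_{\e,x}$ is close to $\W_L$. Hence there are $d_\e\to0$ such that the sets $H_\e=\{x\colon\mathrm{dist}(u_{\e,x},\W_L)\leq d_\e\}$ satisfy
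\[
\limsup_{\e\to0}\int_{[-1,1]^2\setminus H_\e}A\leq C\gamma_L .
\]
Choose a vertical segment $I_\e$ crossing this square, with $\int_{I_\e\setminus H_\e}A\,d\Hh\leq C\gamma_L+o(1)$. By \eqref{e:osc} and \eqref{e:interp}, we have $(n,\Theta_\e)\to(n^\pm,\Theta^\pm)$ and $\e(|p|+|q|)\to0$, locally uniformly away from $\ell$. In particular $H_\e$ stays away from the endpoints of $I_\e$.

Each point of $I_\e\cap H_\e$ lies within $(L+1)\e$ of a point $z\in I_\e$ at which $n=e_1$ and $u_{\e,z}$ is $o(1)$-close to one of the two walls in $\W_0$. Along a vertical line, the component $n_2$ of such a wall has exactly one zero, and it is simple. So the mutual distances of these points $z$, divided by $\e$, tend to infinity. Let $N_\e$ be their number.

Consider the disjoint subintervals of $I_\e$ of length $2(L+1)\e$ centered at the points $z$. On a wall, one of $\alpha$ and $\beta$ is constant, and $\partial_2(\alpha+\beta)=|\partial_2\phi|$. Thus, across each subinterval, the angle of $n$ goes from $\mp\omega_L+o(1)$ to $\pm\omega_L+o(1)$, and $\Theta_\e$ increases by $2\omega_L+o(1)$. Here $\omega_L\to\omega$ as $L\to\infty$. On the rest of $I_\e$, the total variations of $n$ and $\Theta_\e$ are at most $C\gamma_L+o(1)$. Hence $N_\e$ is bounded, and since $[\Theta]=2N\omega$,
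\[
\limsup_{\e\to0}|2N\omega-2N_\e\omega_L|\leq C\gamma_L .
\]
Letting $L\to\infty$ shows that $N$ is an integer. For $L$ large and $\e$ small we then have $N_\e=N$, and $n_2$ changes sign once in each subinterval and nowhere else on $I_\e$. Therefore $n_2^+=(-1)^Nn_2^-$, which is the last assertion.
\end{proof}

\end{document}
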